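\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}

\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\def\B{\mathbb{B}}
\def\Z{\mathbb{Z}}
\def\cL{\mathcal{L}}
\def\cK{\mathcal{K}}
\def\pa{\partial}
\def\ee{\varepsilon}
\def\Id{\mathrm{Id}}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Integral Geometry of Euler Equations:\\ the Sharp Uniqueness Class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\em Abstract.} Nadirashvili and Vl\u adu\c t attached to a smooth compactly supported steady Euler flow $v$ in $\R^3$ a function $w$ on the space of lines, and proved that $w=0$ forces $v=0$. We prove this for all compactly supported weak solutions in $L^4$ and show that it fails in weak $L^4$. A differential form of the result needs no assumption on the support. For smooth flows we prove that a Sobolev norm of $w$ determines $\|\nabla(v\otimes v)\|_{L^2}$ within a factor of 2.

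\section{Introduction}

This paper determines the Lebesgue classes in which a steady flow of an ideal fluid is detected by its momentum flux through half-planes.

The flow is described by a velocity $v$ and a pressure $p$ on $\R^3$ satisfying
\beq\label{E}\Div(v\otimes v)+\nabla p=0,\eeq
\beq\label{div}\Div v=0.\eeq
For a smooth compactly supported solution of \eqref{E}, Nadirashvili and Vl\u adu\c t [NV] introduced the function
\beq\label{w}w(m)=-\int_{H}\langle v,e\rangle\langle v,\nu_H\rangle\,d\sigma_H\eeq
of an oriented line $m$. Here $e$ is the direction of $m$, and $H$ is a half-plane bounded by $m$ with suitably oriented unit normal $\nu_H$; the integral is the same for all such $H$. Their main result [NV, Theorem 6.1] is that a solution $(v;p)\in C_0^\infty(\R^3)$ of \eqref{E}--\eqref{div} with $w=0$ is trivial.

They also conjectured that $w$ always vanishes. This turned out to be false, since Gavrilov [G] constructed nontrivial smooth compactly supported flows; see also [CLV] and the new examples in [EF]. Sharafutdinov [S] studied $w$ further and described all solutions of the linear fourth order equation which it satisfies. Bounded weak solutions of \eqref{E}--\eqref{div} are abundant [CS]. It is thus natural to ask which flows are detected by $w$, and how large $w$ must be. The proof in [NV] follows the trajectories of the velocity and of the vorticity, so it needs smoothness and yields no estimate. We know of no later result on either question.

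The definition of $w$ extends to compactly supported weak solutions with $v\in L^2$, $p\in L^1$. For these, $w=0$ is equivalent to the vanishing of the symmetrized curl $\Psi=\Psi(v)$ of $v\otimes v$, which is the symmetric tensor distribution with the quadratic form
\beq\label{Psi}\Psi(z,z)=\big\langle z,\curl(\langle v,z\rangle v)\big\rangle,\qquad z\in\R^3.\eeq
Our main result is the following.\medskip

{\bf Theorem 1.1.} {\em If $v\in L^4(\R^3)$ satisfies $\Div v=0$ and $\Psi(v)=0$, then $v=0$. In particular, a compactly supported weak solution of \eqref{E}--\eqref{div} with $v\in L^4$ and $w=0$ is trivial.}\medskip

The exponent is sharp, and the statement already fails in weak $L^4$. Let $\B$ be the open unit ball.\medskip

{\bf Theorem 1.2.} {\em For every divergence-free $u\in C_0^\infty(\B)$ there are weak solutions $(v_j;p_j)$ of \eqref{E}--\eqref{div}, supported in $\B$ and having $w=0$, such that $v_j\to u$ weakly in $L^2$ and
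$$\sup_j\,\sup_{\lambda>0}\,\lambda^4\,\big|\{|v_j|>\lambda\}\big|<\infty.$$
In particular, there are nontrivial compactly supported flows with $w=0$ which belong to $L^q$ for all $q<4$.}\medskip

In the smooth case we make the theorem of [NV] quantitative. Let $w_e$ be the restriction of $w$ to the lines of direction $e$, regarded as a function on the plane $e^\perp$, and put
$$\|w\|^2=\int_{\S^2}\big\|(-\Delta)^{5/4}w_e\big\|^2_{L^2(e^\perp)}\,de.$$

{\bf Theorem 1.3.} {\em Every solution $(v;p)\in C_0^\infty(\R^3)$ of \eqref{E}--\eqref{div} satisfies}
$$\|w\|\le\pi\,\|\nabla(v\otimes v)\|_{L^2}\le2\,\|w\|.$$

The equation $\Psi=0$ says that $v\otimes v+\mu\,\Id$ is a Hessian for some function $\mu$. For smooth $v\ne0$ the classical theory of Codazzi tensors [Be, Ch.~16] then shows that $v$ is orthogonal to a family of spheres or planes. The main difficulty in Theorem 1.1 is to find these spheres when $v$ has no derivatives. The case of constant $\mu$ corresponds to the developability of $W^{2,2}$ functions with Hessian of rank at most one, which goes back to Pakzad [P]. To treat a variable $\mu$ we prove an integral inequality for the eigenvalues of a Hessian, Proposition \ref{ineq}. Theorem 1.2 is obtained with Faraco's staircase laminates [F]. They were applied to Hessians of low rank in [LM] and [FMO], and we follow the iteration scheme of [KMSX]; the additional point here is to preserve \eqref{div}.

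\smallskip Section 2 collects the linear facts about $w$ and $\Psi$. The Hessian inequality is proved in Section 3 and is used in Section 4 to construct the spheres. In Section 5 we show that a divergence-free field cannot be orthogonal to them, which gives Theorem 1.1. Sections 6 and 7 contain the proofs of Theorems 1.2 and 1.3 and rely on Section 2 only.

\section{Function $w$ and Tensor $\Psi$}

This section adapts the linear theory of [NV, Sections 3 and 7] to rough fields; see also [S]. Put $T=v\otimes v$ and $\hat f(\xi)=\int f e^{-i\langle x,\xi\rangle}dx$. Norms of tensors are Hilbert--Schmidt norms unless stated otherwise.

We have $\hat\Psi(\xi)(z,z)=i\langle z,\xi\times\hat T(\xi)z\rangle$. In positively oriented orthonormal coordinates with $\xi=(0,0,|\xi|)$ this reads
\beq\label{sym}\hat\Psi(z,z)=i|\xi|\Big((\hat T_{11}-\hat T_{22})z_1z_2+\hat T_{12}(z_2^2-z_1^2)+\hat T_{13}z_2z_3-\hat T_{23}z_1z_3\Big).\eeq

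Let $v\in L^2$, $p\in L^1$ be compactly supported and solve \eqref{E} in distributions. Then $\hat T$ is continuous and $\hat T\xi=-\hat p\,\xi$, so $\hat T_{13}=\hat T_{23}=0$ in \eqref{sym}. For $e\in\S^2$ consider the integrable compactly supported field
$$F_e(y)=\int_{\R}\big(\langle v,e\rangle\, e\times v\big)(y+se)\,ds,\qquad y\in e^\perp.$$
Its Fourier transform at $\xi\in e^\perp$ is $e\times\hat T(\xi)e$. Both factors are orthogonal to $\xi$, so their product is parallel to $\xi$ and $F_e$ is curl-free.

\begin{definition}
Let $w_e\in W^{1,1}(e^\perp)$ be the compactly supported function with $\nabla w_e=-F_e$. We write $w=0$ if $w_e=0$ for almost every $e$.
\end{definition}

For smooth solutions, integration of $F_e$ along a ray gives back \eqref{w}. The formulas for $\hat F_e$ and $\hat\Psi$ yield
\beq\label{wP}\hat\Psi(\xi)(e,e)=-|\xi|^2\hat w_e(\xi)\qquad\text{for }\xi\perp e.\eeq
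Since $\hat\Psi$ is continuous and the form \eqref{sym} does not involve $z_3$, we see that {\em $w=0$ if and only if $\Psi=0$}.

\begin{lemma}\label{pot}
Let $v\in L^4(\R^3)$ and $\Psi(v)=0$. Then there are $\mu\in L^2$ and a continuous $\phi\in W^{2,2}_{loc}$ with $|\phi(x)|\le C|x|^{1/2}$ and
\beq\label{H}\nabla^2\phi=v\otimes v+\mu\,\Id.\eeq
Moreover, there are $\varphi_j\in C_0^\infty(\R^3)$ such that $\nabla^2\varphi_j\to\nabla^2\phi$ in $L^2$, $\nabla\varphi_j\to\nabla\phi$ in $L^6$, and $\varphi_j-\varphi_j(0)\to\phi$ locally uniformly.
\end{lemma}

{\em Proof.} Here $T\in L^2$, and \eqref{sym} gives $\hat T=\hat f\,\xi\otimes\xi/|\xi|^2-\hat\mu\,\Id$ with real $f,\mu\in L^2$. As $L^2(\R^3)$ contains no nonzero harmonic function, there are $\varphi_j\in C_0^\infty$ with $\Delta\varphi_j\to f$ in $L^2$. Then $\nabla^2\varphi_j\to T+\mu\,\Id$ in $L^2$. The remaining assertions follow from the Sobolev and Morrey inequalities.\medskip

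Conversely, if \eqref{H} holds with compactly supported $\phi\in W^{2,1}$ and $\mu\in L^1$, then $v$ solves \eqref{E} with $p=\mu-\Delta\phi$, and $w=0$ by \eqref{sym}.

\section{A Hessian Inequality}

Fix $\varphi\in C_0^\infty(\R^3)$, and let $\lambda_1\le\lambda_2\le\lambda_3$ be the eigenvalues of $\nabla^2\varphi$. Put $\psi_t=\varphi+t|x|^2/2$ and
\beq\label{tau}\tau(x)=\sup_{y\ne x}\frac{2\big(\varphi(x)+\langle\nabla\varphi(x),y-x\rangle-\varphi(y)\big)}{|y-x|^2}.\eeq
Thus $\tau(x)$ is the least $t$ for which the tangent plane of $\psi_t$ at $x$ lies below $\psi_t$. This quantity is familiar from the theory of fully nonlinear equations [CC]. Clearly $\tau\ge-\lambda_1$ and $0\le\tau\le C(1+|x|)^{-2}$.

\begin{proposition}\label{ineq} We have
\beq\label{main}\int_{\R^3}(\lambda_1+\tau)^2\,dx\le\int_{\R^3}(\lambda_2-\lambda_1)(\lambda_3-\lambda_1)\,dx.\eeq
\end{proposition}

Put $P=\nabla^2\varphi+\tau\,\Id\ge0$. If $t=\tau(x)>0$, call $y\ne x$ a {\em partner} of $x$ if the supremum \eqref{tau} is attained at $y$. This means that the tangent plane of $\psi_t$ at $x$ touches $\psi_t$ also at $y$. In that case $\tau(y)=t$ and $x$ is a partner of $y$. Let $E$ be the set of points $x$ such that $\tau(x)>0$, $x$ has exactly one partner $y=y(x)$, and both $P(x)$ and $P(y)$ are positive definite. We write
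$$y-x=\ell k,\qquad \ell>0,\quad|k|=1,\qquad R=\Id-2k\otimes k.$$

\begin{lemma}\label{inv}
The set $E$ is open and contains almost every point at which $P$ is positive definite. On $E$ the function $\tau$ is smooth, the map $x\mapsto y(x)$ is a smooth involution, and
\beq\label{dy}P(y)\,dy=R\,P(x)\,dx,\qquad \ell\,d\tau=2\langle k,P(x)\,dx\rangle.\eeq
In particular, the involution preserves the measure $\det P\,dx$.
\end{lemma}

{\em Proof.} The function $\psi_t$ has the same tangent plane at two points $x\neq y$ exactly when
\beq\label{bit}\nabla\psi_t(x)=\nabla\psi_t(y),\qquad\psi_t(y)-\psi_t(x)=\tfrac12\langle\nabla\psi_t(x)+\nabla\psi_t(y),y-x\rangle.\eeq
The second equation does not depend on $t$. With $A=\nabla^2\psi_t(x)$ and $A'=\nabla^2\psi_t(y)$, the linearization of \eqref{bit} at a solution is
$$A\,dx-A'dy=\ell k\,dt,\qquad\langle k,A\,dx+A'dy\rangle=0,$$
or equivalently $A'dy=RA\,dx$, $\ell\,dt=2\langle k,A\,dx\rangle$.

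By the implicit function theorem, the solutions with $A$ invertible are covered by countably many smooth graphs $x=X(y)$, $t=t(y)$, on which $DX=A^{-1}RA'$. Apply Sard's theorem to the maps $X$. It shows that for almost every $x$, each solution $(x,y,t)$ with $A$ invertible has $A'$ invertible too.

The solutions with both matrices invertible are covered by countably many smooth graphs $y=y_i(x)$, $t=t_i(x)$, on which
$$\nabla t_i=2A(y_i-x)/|y_i-x|^2.$$
If $t_i(x)=t_j(x)$ and $y_i(x)\ne y_j(x)$, then $\nabla t_i(x)\ne\nabla t_j(x)$. Such points $x$ therefore form a null set.

Now let $P(x)$ be positive definite. If $\tau(x)=0$, the tangent plane of the bounded function $\varphi$ at $x$ lies below $\varphi$ and is therefore horizontal. So $x$ is a nondegenerate critical point, and there are only countably many of these. If $\tau(x)>0$, then $x$ has a partner, because the quotient in \eqref{tau} tends to $0$ at infinity and has upper limit $-\lambda_1(x)<\tau(x)$ as $y\to x$. By the two preceding paragraphs, almost every such $x$ lies in $E$.

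Finally, let $x_0\in E$, and let $(y_i,t_i)$ be the graph through $(x_0,y(x_0),\tau(x_0))$. For $x$ near $x_0$, subtract from $\psi_{t_i(x)}$ its tangent plane at $x$. The difference is strictly convex in fixed small balls around $x_0$ and $y(x_0)$, where it vanishes to second order at $x$ and $y_i(x)$. It is positive outside these balls, by continuity and quadratic growth. Hence $x\in E$, $\tau(x)=t_i(x)$ and $y(x)=y_i(x)$, which proves the lemma.\medskip

{\em Proof of Proposition \ref{ineq}.} Let $\kappa_i=\lambda_i+\tau$ be the eigenvalues of $P$, and let $\sigma_2$ denote the sum of the principal $2\times2$ minors of a matrix. Since
$$(\lambda_2-\lambda_1)(\lambda_3-\lambda_1)=\kappa_1^2+\sigma_2(P)-2\kappa_1(\kappa_2+\kappa_3),$$
we have to prove that
\beq\label{goal}\frac12\int\sigma_2(P)\,dx\ge\int\kappa_1(\kappa_2+\kappa_3)\,dx.\eeq
For $t>0$ let $\Gamma_t$ be the convex envelope of $\psi_t$. The set $U_t=\{\Gamma_t<\psi_t\}=\{\tau>t\}$ is open and bounded. As $\int\sigma_2(\nabla^2\varphi)\,dx=0$, we have
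\beq\label{lay}\frac12\int\sigma_2(P)\,dx=\int\Big(\tau\Delta\varphi+\frac32\tau^2\Big)dx=\int_0^\infty\!\!\int_{U_t}\Delta\psi_t\,dx\,dt.\eeq
The distribution $\Delta\Gamma_t$ is a nonnegative measure. By Alexandrov's theorem [EG, Ch.~6], $\Gamma_t$ has almost everywhere a second order Taylor expansion, whose Laplacian is the density of the absolutely continuous part of this measure. At density points of $\{\Gamma_t=\psi_t\}$ the expansion agrees with that of $\psi_t$. Thus $\Delta(\psi_t-\Gamma_t)\le0$ as a measure outside $U_t$. Its total mass is zero, since $\psi_t-\Gamma_t$ has compact support. Therefore
\beq\label{env}\int_{U_t}\Delta\psi_t\,dx\ge(\Delta\Gamma_t)(U_t).\eeq

We bound the right-hand side from below using the segments which join partners. Define
$$\Phi(x,s)=(z,t)=\big((1-s)x+sy(x),\,\tau(x)\big),\qquad x\in E,\quad0<s<1.$$
On $[x,y]$ the function $\Gamma_t$ coincides with the common tangent plane at $x$ and $y$, so $z\in U_t$. Any plane supporting $\Gamma_t$ at $z$ touches it along the whole segment, hence touches $\psi_t$ at $x$, hence is this tangent plane. It follows that $\nabla\Gamma_t(z)=\nabla\psi_t(x)$, and that $(z,t)$ has exactly two preimages, $(x,s)$ and $(y,1-s)$.

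For a symmetric matrix $N$ let $N_\perp$ be the restriction of its quadratic form to $k^\perp$. Put $N=(1-s)P(x)^{-1}+sP(y)^{-1}$ and $\eta=P(x)\,dx$. By \eqref{dy}, $dt=2\langle k,\eta\rangle/\ell$, and for $\eta\perp k$ we have
$$dz=N\eta+\ell k\,ds,\qquad d\big(\nabla\Gamma_t(z)\big)=\eta.$$
Hence $|\det D\Phi|=2\det P(x)\det N_\perp>0$. In particular $\Gamma_t$ is smooth near $z$, and its Hessian annihilates $k$ and equals $N_\perp^{-1}$ on $k^\perp$. Since $N_\perp$ is a $2\times2$ matrix,
$$\Delta\Gamma_t(z)\,|\det D\Phi|=2\det P(x)\,\tr N_\perp.$$
Now \eqref{lay}, \eqref{env} and the change of variables $\Phi$ give
$$\frac12\int\sigma_2(P)\,dx\ge\int_E\int_0^1\tr N_\perp\,ds\,\det P\,dx=\int_E\tr\big((P^{-1})_\perp\big)\det P\,dx.$$
In the last equality we used that the involution preserves $\det P\,dx$ and the plane $k^\perp$. Finally, $\tr((P^{-1})_\perp)\ge\kappa_2^{-1}+\kappa_3^{-1}$ on $E$, while $\kappa_1=0$ almost everywhere outside $E$. This proves \eqref{goal}.

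\section{Contact Spheres}

\begin{definition}
A family $\cL$ of open balls is {\em laminar} if any two of its members are nested or disjoint. A field $v$ is {\em normal} to $\cL$ if for almost every $x$ with $v(x)\ne0$ there is $B\in\cL$ such that $x\in\pa B$ and $v(x)\perp\pa B$.
\end{definition}

Adding all balls which are limits of members of $\cL$ preserves both properties. We therefore always take laminar families to be closed in this sense.

\begin{proposition}\label{sph}
If $v\in L^4(\R^3)$ and $\Psi(v)=0$, then $v$ is normal to a laminar family.
\end{proposition}

Throughout this section $\phi$ and $\mu$ are those of Lemma \ref{pot}. A {\em paraboloid of opening} $t\in\R$ is a polynomial $Q$ with $\nabla^2Q=-t\,\Id$. We call it a {\em support} if $t>0$ and $Q\le\phi$; its {\em contact set} $\{\phi=Q\}$ is then compact. Put
$$Q_x(y)=\phi(x)+\langle\nabla\phi(x),y-x\rangle+\tfrac12\mu(x)|y-x|^2.$$

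\begin{lemma}\label{glob}
For all $x$ in a set $G$ of full measure we have $\mu(x)\le0$, $Q_x\le\phi$ on $\R^3$, and
\beq\label{tay}\phi(y)=Q_x(y)+\tfrac12\langle v(x),y-x\rangle^2+o(|y-x|^2)\qquad\text{as }y\to x.\eeq
\end{lemma}

{\em Proof.} The eigenvalues of $\nabla^2\varphi_j$ converge in $L^2$ to $\mu,\mu,\mu+|v|^2$. So the right-hand side of \eqref{main} for $\varphi_j$ tends to zero, and the corresponding functions $\tau_j\ge0$ converge to $-\mu$ in $L^2$. Along a subsequence, $\tau_j$ and $\nabla\varphi_j$ converge almost everywhere. The first two assertions follow by passing to the limit in
$$\varphi_j(y)\ge\varphi_j(x)+\langle\nabla\varphi_j(x),y-x\rangle-\tfrac12\tau_j(x)|y-x|^2.$$
By a theorem of Calder\'on and Zygmund [CZ], a function in $W^{2,q}_{loc}(\R^3)$ with $q>3/2$ has almost everywhere a pointwise second order Taylor expansion given by its weak derivatives. This yields \eqref{tay}.

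\begin{lemma}\label{wells}
Let $Q$ be a paraboloid, $L$ a plane and $u=(\phi-Q)|_L$. There are no two disjoint bounded open subsets $\Omega_1,\Omega_2$ of $L$ with
$$\min_{\overline\Omega_i}u<\min_{\pa\Omega_i}u,\qquad i=1,2.$$
\end{lemma}

{\em Proof.} Suppose they exist. The inequalities survive small translations of $L$ and $\Omega_i$, and small changes of $Q$. So we may assume that $u\in W^{2,2}_{loc}(L)$ and that almost every point of $L$ is in $G$. Let the minimum of $u$ over $\overline\Omega_1\cup\overline\Omega_2$ be attained at $x_2\in\Omega_2$. After adding a small positive multiple of $|x-x_2|^2$ to $u$, we have $u(x_2)<\min_{\overline\Omega_1}u$.

Let $\Sigma$ be the set of points at which one of the functions $u-\langle b,\cdot\rangle$, with $b$ parallel to $L$ and $|b|\le\ee$, attains its minimum over $\overline\Omega_1$. For small $\ee>0$ it is a compact subset of $\Omega_1$. It has positive area by the argument of Bony and Lions [Bo], [L], which we recall. Let $u_j$ be mollifications of $u$ and let $\Sigma_j$ be the corresponding sets. For large $j$ the set $\Sigma_j$ lies in any given neighborhood of $\Sigma$, and $\nabla u_j(\Sigma_j)$ contains a disc of radius $\ee$. Thus $\pi\ee^2\le\int_{\Sigma_j}|\nabla^2u_j|^2$, and in the limit $\pi\ee^2\le\int_\Sigma|\nabla^2u|^2$.

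Take $x\in\Sigma\cap G$ and the corresponding $b$. Some direction in $L$ is orthogonal to $v(x)$. Using \eqref{tay} in this direction, we see that the paraboloid $Q_x-Q$ is convex. Hence, by Lemma \ref{glob},
$$u(x_2)\ge(Q_x-Q)(x_2)\ge u(x)+\langle b,x_2-x\rangle\ge\min_{\overline\Omega_1}u-C\ee,$$
which is false for small $\ee$.\medskip

The next argument is in the spirit of Banchoff's spherical two-piece property [B].

\begin{lemma}\label{hole}
Let $K$ be the contact set of a support $Q$, and let $x\in(\conv K)\setminus K$. Then $x$ lies in an open ball $B$ with $B\cap K=\emptyset$ and $\pa B\subset K$.
\end{lemma}

{\em Proof.} Let $d$ be the diameter of $K$, let $0<\ee<\dist(x,K)^2/d^2$, and put
$$f(c)=\dist(c,K)^2-(1+\ee)|c-x|^2.$$
Writing $x$ as an average of points of $K$, we get $f(c)\le d^2-\ee|c-x|^2$. So $f$ attains its maximum at some $c$, and $f(c)\ge f(x)>0$. Therefore $\ee|c-x|^2<d^2$, and the ball $B$ with center $c$ and radius $\dist(c,K)$ contains $x$. If $\pa B\cap K$ were a single point $y$, then $f$ would be differentiable at $c$, and $\nabla f(c)=0$ would give $x-y=\ee(c-x)$. Then $|x-y|^2<\ee d^2$, contrary to the choice of $\ee$. Thus $\pa B$ contains two points $y_1,y_2$ of $K$.

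Suppose that some $z\in\pa B$ is not in $K$. Let $L$ be the plane through $y_1,y_2,z$, and let $l$ be the line through $z$ and the midpoint of $[y_1,y_2]$. Deform the disc $B\cap L$ slightly towards the side of the chord $[y_1,y_2]$ containing $z$, keeping $y_1,y_2$ on its boundary. The new disc $D$ satisfies $l\cap\overline D\cap K=\emptyset$, since $l\cap\overline D$ lies in the union of $B$ and a small neighborhood of $z$. Now enlarge $D$ a little, so that this remains true and $y_1,y_2\in D$.

Let $c'$ and $r'$ be the center and radius of $D$. For small $\delta>0$ the function $\phi(y)-Q(y)-\delta(r'^2-|y-c'|^2)$ is nonnegative on $\pa D\cup(l\cap\overline D)$ and negative at $y_1$ and $y_2$. The two components of $D\setminus l$ then contradict Lemma \ref{wells}.\medskip

{\em Proof of Proposition \ref{sph}.} Consider all open balls $B$ for which there is a support $Q$ with $\phi=Q$ on $\pa B$ and $\phi>Q$ in $B$. Suppose that two of them, $B$ and $B'$, with supports $Q$ and $Q'$, are neither nested nor disjoint. On $\pa B$ the function $Q-Q'$ is nonnegative, agrees with an affine function, and vanishes on the circle $\pa B\cap\pa B'$. Hence it vanishes on $\pa B$. So $\phi=Q'$ on $\pa B$, which is impossible because $\pa B$ meets $B'$. Thus the closure $\cL$ of our family is laminar.

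If $x\in G$ and $\mu(x)=0$, then $\nabla\phi(x)=0$, because $Q_x\le\phi$ and $\phi$ grows sublinearly. Almost everywhere on this set $\nabla^2\phi=0$, and so $v=0$. It remains to consider $x\in G$ with $v(x)\ne0$ and $t_0=-\mu(x)>0$.

Let $0<t<t_0$. The function $\phi+t|y|^2/2$ grows superlinearly. A plane supporting its convex envelope at $x$ therefore gives a support $Q^t$ of opening $t$ whose contact set contains $x$ in its convex hull. By \eqref{tay}, $x$ is not itself a contact point. Lemma \ref{hole} provides a ball $B_t\ni x$ of $\cL$ with the support $Q^t$. For $t<t'$ the function $Q^{t'}-Q^t$ is strictly concave and is nonnegative on $\pa B_{t'}$. So $\phi>Q^t$ in $B_{t'}$, whence $B_{t'}\subset B_t$.

Let $c$ and $r$ be the center and radius of $B_t$. The sum $\phi(c+re)+\phi(c-re)$ is the same for all unit vectors $e$. If $r\to0$ as $t\to t_0$, then by \eqref{tay} this sum differs from a quantity independent of $e$ by $r^2\langle v(x),e\rangle^2+o(r^2)$, which contradicts $v(x)\ne0$. So $B_t$ converges to a ball $B\in\cL$ with $x\in\overline B$. A paraboloid is determined by its opening and its values on a sphere, so $Q^t$ converges to a support $Q$ of opening $t_0$ with $Q=\phi$ on $\pa B$. The affine function $Q-Q_x$ is nonnegative on $\pa B$ and hence at $x$. Thus $Q$ touches $\phi$ at $x$, and $Q=Q_x$.

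If $x\in\pa B$, then \eqref{tay} restricted to $\pa B$ shows that $v(x)\perp\pa B$, as required.

It remains to show that the points $x$ with $x\in B$ form a null set. Regard paraboloids as affine functions on $\R^4$ by means of the map $y\mapsto(y,|y|^2)$. The convex hull of the image of $\pa B\cup\{x\}$ has nonempty interior, and on this hull $Q_x$ dominates every support. Two different paraboloids $Q_x$ thus give disjoint interiors, so only countably many occur. Almost everywhere on the contact set of each of them $\nabla^2\phi$ is a scalar matrix, and so $v=0$ by \eqref{H}. This completes the proof.\medskip

{\em Remark 4.1.} The spheres need not be concentric. Let $c(s)$ be a smooth curve with $|c'|<1$, and let $\gamma\in C_0^\infty(0,\infty)$. Differentiating
$$\phi(x)=\frac12\int_0^\infty\gamma(s)^2\big(s^2-|x-c(s)|^2\big)_+\,ds$$
twice gives \eqref{H}, with $v=\gamma(s)\sqrt{s/(1+\langle c'(s),n\rangle)}\;n$ at the point $c(s)+sn$, $|n|=1$. This is a smooth compactly supported solution of \eqref{E} with $w=0$.

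\section{A Uniqueness Theorem in $L^4$}

Theorem 1.1 follows from Proposition \ref{sph} and the next result.

\begin{theorem}\label{flux}
A divergence-free field $v\in L^2_{loc}(\R^3)$ which is normal to a laminar family $\cL$ vanishes.
\end{theorem}

The family may branch at all scales, so one cannot simply follow the flux along orthogonal trajectories. We measure it instead by
$$\Lambda(B)=\sup_g\Big|\int_B Dg\,v\,dx\Big|,$$
where $g$ runs over the M\"obius maps of the ball $B$ onto $\B$. In this section $|Dg|$ is the operator norm, so that $|Dg|^3=|\det Dg|$. H\"older's inequality gives
\beq\label{Lb}\Lambda(B)\le|\B|^{1/3}\|v\|_{L^{3/2}(B)}.\eeq
After rescaling $B$ to $\B$, the same bound shows that $\Lambda(B)$ depends continuously on $B$.

\begin{lemma}\label{sub}
For disjoint balls $B_1,\dots,B_n\subset B$ we have
$$\Lambda(B)^{3/2}\le\sum_j\Lambda(B_j)^{3/2}+|\B|^{1/2}\int_{B\setminus\bigcup B_j}|v|^{3/2}dx.$$
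\end{lemma}

{\em Proof.} Let $\rho_j$ be the radius of $g(B_j)$, and define $\rho_0\ge0$ by $\rho_0^3+\rho_1^3+\dots+\rho_n^3=1$. Then
$$\Big|\int_BDg\,v\,dx\Big|\le\sum_{j\ge1}\rho_j\Lambda(B_j)+\rho_0|\B|^{1/3}\|v\|_{L^{3/2}(B\setminus\bigcup B_j)},$$
and we apply H\"older's inequality for sums.

\begin{lemma}\label{shell}
Let $B^-\subset B^+$ be balls with centers $c^\pm$ and radii $r^\pm$. Put $d=r^+-r^-$ and $D=B^+\setminus\overline{B^-}$. Then
$$\Lambda(B^+)\le\Lambda(B^-)+\frac{\sqrt{8\pi d}}{r^-}\,\Big\|\,|v\times(x-c^+)|+d\,|v|\,\Big\|_{L^2(D)}.$$
\end{lemma}

{\em Proof.} By continuity we may assume that $\overline{B^-}\subset B^+$. Then $a=(c^+-c^-)/d$ has length less than 1. The boundaries of the balls $B_s$ with radius $s\in[r^-,r^+]$ and center $c(s)=c^-+(s-r^-)a$ foliate $\overline D$. If $n$ is their outer unit normal, their normal velocity is $1+\langle a,n\rangle\le2$. The field
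$$X_s=z+\langle a,z\rangle z+\tfrac12(1-|z|^2)a,\qquad z=(x-c(s))/s,$$
is a conformal Killing field and equals $(1+\langle a,n\rangle)n$ on $\pa B_s$. Its flow from time $s$ to time $r^+$ is therefore a M\"obius map $m_s\colon B_s\to B^+$.

Given a M\"obius map $g\colon B^+\to\B$, put $h=g\circ m_s$ on $\pa B_s$ and $h=g\circ m_{r^-}$ in $B^-$. The map $h$ is Lipschitz and equals $g$ on $\pa B^+$. By \eqref{div},
$$\Big|\int_{B^+}Dg\,v\,dx\Big|=\Big|\int_{B^+}Dh\,v\,dx\Big|\le\Lambda(B^-)+\int_D|Dh\,v|\,dx.$$
In $D$ the map $h$ is constant along the trajectories of $X_s$, so $Dh\,n=0$ and $|Dh\,v|\le|Dh|\,|v\times n|$. Moreover, $h$ maps each $\pa B_s$ conformally onto $\S^2$. Hence $\int_{\pa B_s}|Dh|^2=4\pi$ and $\int_D|Dh|^2\le8\pi d$. Since $r^-|v\times n|\le|v\times(x-c^+)|+d|v|$, the Cauchy--Schwarz inequality gives the result.\medskip

{\em Proof of Theorem \ref{flux}.} Fix $B_0\in\cL$ of radius $r_0$, and let $0<\rho<r_0$. Let $\cL_\rho$ consist of the balls of $\cL$ which lie in $B_0$ and have radius at least $\rho$. The union $E_\rho$ of their boundaries is compact. As $\rho$ decreases to $0$, these sets increase and exhaust almost all points of $B_0$ at which $v\neq0$.

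\smallskip{\em Step 1: thin shells.} Choose points $q_1,\dots,q_N$ such that every ball of $\cL_\rho$ contains one of them. Let $0<\delta<\rho$. Put two balls of $\cL_\rho$ in the same class if the first point $q_j$ which they contain is the same, and their radii lie in the same interval $[i\delta,(i+1)\delta)$, $i\in\Z$. Each class is totally ordered by inclusion and contains every ball of $\cL_\rho$ lying between two of its members. Let $B^+,B^-\in\cL_\rho$ be the upper and lower limits of a class, and call $D=B^+\setminus\overline{B^-}$ its shell. The widths $d=r^+-r^-$ satisfy
\beq\label{wid}d\le\delta,\qquad\sum_Dd\le Nr_0.\eeq

The shells of different classes are disjoint. Indeed, let $x$ lie in the shells of two classes. Each class has a member containing $x$; call these $B_1$ and $B_1'$, with $B_1'\subset B_1$, say. The class of $B_1$ also has a member $B_2\subset B_1$ not containing $x$. The ball $B_1'$ is not contained in $B_2$. It is not disjoint from $B_2$ either, since a ball in $B_1\setminus B_2$ has radius less than $\delta$. Hence $B_2\subset B_1'\subset B_1$, and the classes coincide.

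Put $\nu_\delta(x)=x-c^+$ on each shell and $\nu_\delta=0$ elsewhere, and let $\delta\to0$ along a sequence. The shells lie within distance $2\delta$ of $E_\rho$. Apart from the spheres $\pa B^\pm$, each point on the boundary of a ball of $\cL_\rho$ lies in the shell of the class of that ball. Therefore $\nu_\delta$ converges boundedly almost everywhere to a field $\nu$. It vanishes outside $E_\rho$, and on $E_\rho$ it equals $x-c$, where $c$ is the center of a ball of $\cL_\rho$ whose boundary passes through $x$. Two spheres of a laminar family are tangent at any common point, so
\beq\label{par}v\times\nu=0\quad\text{almost everywhere}.\eeq

{\em Step 2: $\Lambda(B_0)=0$.} Discard the empty shells. The outer balls $B^+$ which are maximal under inclusion are disjoint, and every other shell lies in one of the corresponding inner balls $B^-$. Apply Lemma \ref{sub} to $B_0$ and these maximal balls, then do the same inside each of the inner balls, and so on. Since the shells cover $E_\rho$ up to a null set, after finitely many steps we get
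$$\Lambda(B_0)^{3/2}\le|\B|^{1/2}\int_{B_0\setminus E_\rho}|v|^{3/2}dx+\sum_D\Big(\Lambda(B^+)^{3/2}-\Lambda(B^-)^{3/2}\Big).$$
By \eqref{Lb}, Lemma \ref{shell} and \eqref{wid}, the last sum is at most
$$C\rho^{-1}\sqrt{Nr_0}\,\Big\|\,|v\times\nu_\delta|+\delta|v|\,\Big\|_{L^2(B_0)},$$
with $C$ independent of $\delta$. By \eqref{par} this tends to $0$ with $\delta$. Letting then $\rho\to0$, we obtain $\Lambda(B_0)=0$. Thus $\Lambda$ vanishes on all of $\cL$.

\smallskip{\em Step 3: no flux through the spheres.} We claim that
\beq\label{nof}\int_B\langle v,\nabla\chi\rangle\,dx=0\qquad\text{for all }B\in\cL,\ \chi\in C^\infty(\R^3).\eeq
We may take $B=\B$. By \eqref{div} the integral depends only on $\chi|_{\S^2}$. It vanishes on constants and, since $\Lambda(B)=0$, on the components of the inversions $(x-a)/|x-a|^2$ with $|a|>1$. On $\S^2$ we have
$$\frac{2\langle x-a,a\rangle}{|x-a|^2}=-1+\frac{1-|a|^2}{1+|a|^2}\cdot\frac1{1-\langle b,x\rangle},\qquad b=\frac{2a}{1+|a|^2}.$$
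So the integral vanishes on $(1-\langle b,x\rangle)^{-1}$ for all $|b|<1$. Expanding in $b$, we see that it vanishes on all polynomials, and \eqref{nof} follows.

\smallskip{\em Step 4: conclusion.} Let $\zeta\in C^\infty(\R^3)$. For each shell apply \eqref{nof} to $B^+$ and $B^-$ with $\chi=\frac12\zeta\,(|x-c^+|^2-(r^+)^2)$, and subtract. The last factor is $O(\delta)$ on the shell, so summation gives $\int\zeta\langle v,\nu_\delta\rangle\,dx=O(\delta)$. Hence $\langle v,\nu\rangle=0$ almost everywhere. Together with \eqref{par} this shows that $v=0$ almost everywhere on $E_\rho$, and therefore in $B_0$.

Thus $v=0$ almost everywhere on the union of all balls of $\cL$. For a rational point $q$, let $W_q$ be the union of the balls of $\cL$ containing $q$; it is open and convex. A point which lies on a sphere of the family but in none of its balls belongs to some $\pa W_q$. Such points form a null set, and the theorem is proved.

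\section{Flows with $w=0$ in Weak $L^4$}

We now construct solutions of \eqref{H} and \eqref{div}. A {\em state} is a pair $Z=(A,u)$ of a symmetric matrix and a vector, and its {\em size} is $\|Z\|=|A|+|u|^2$. Put
$$\cK=\{(u\otimes u+\mu\,\Id,\,u):\ u\in\R^3,\ \mu\in\R\}.$$
A {\em splitting} replaces $Z$ by the two states $Z_\pm=Z\pm(s\,n\otimes n,\eta)$, where $s\in\R$, $|n|=1$ and $\eta\perp n$. Note that for $s=0$ any $\eta$ is allowed. In this section $C$ denotes absolute constants.

\begin{lemma}\label{tree}
Every state $Z$ is the root of a tree of splittings whose terminal vertices lie in $\cK$, and which has at most $C$ vertices of each depth $d$, all of size at most $C2^{d/2}\|Z\|$.
\end{lemma}

{\em Proof.} Take an orthonormal basis in which $A=\diag(a_1,a_2,a_3)$. Two splittings with $s=0$ replace $u=\sum u_ie_i$ by $2u_1e_1$, $4u_2e_2$ and $4u_3e_3$. So, after renumbering, we may suppose that $u=be_3$.

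Put $\mu=a_3-16b^2$. A splitting with $n=e_1$ gives $(\diag(\mu,a_2,a_3),2be_3)$ and a state with $u=0$. Splitting the former with $n=e_2$ gives $(\diag(\mu,\mu,a_3),4be_3)\in\cK$ and another state with $u=0$.

After renumbering, a state with $u=0$ has the form
$$[\alpha,\beta]=(\mu'\Id+\diag(0,\alpha,\beta),\,0),\qquad\alpha,\beta\ge0.$$
Split it into $[0,\beta]$ and $[2\alpha,\beta]$, and split the latter into $[2\alpha,0]$ and $[2\alpha,2\beta]$. The state $[0,\beta]$ splits into two states of $\cK$ with $u=\pm\sqrt\beta\,e_3$, and similarly for $[2\alpha,0]$. We repeat the procedure with $[2\alpha,2\beta]$. The parameters double every two levels, which gives the bounds.\medskip

A {\em polyhedron} will mean a finite union of bounded open convex polyhedra. Null sets are ignored in partitions.

\begin{lemma}\label{osc}
Let $\Omega$ be a polyhedron, $|n|=1$ and $\ee>0$. There is $\varphi\in C_0^1(\Omega)$, quadratic on each piece of a finite partition into polyhedra, such that $|\nabla^2\varphi|\le C$ and $\nabla^2\varphi=\pm n\otimes n$ on polyhedra $\Omega_\pm\subset\Omega$ with
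$$|\Omega_+|=|\Omega_-|\ge\tfrac12(1-\ee)|\Omega|.$$
\end{lemma}

{\em Proof.} Filling most of $\Omega$ with cubes, we reduce to $\Omega=(0,1)^3$ and $n=e_1$. Let $\sigma\in C^{1,1}(\R)$ be 1-periodic with $\sigma''=1$ on $(0,\frac12)$ and $\sigma''=-1$ on $(\frac12,1)$. Let $\zeta\in C_0^\infty(\Omega)$, $0\le\zeta\le1$, equal 1 on a slightly smaller cube. For large $j$ the function $f=j^{-2}\zeta(x)\sigma(jx_1)$ has all the required properties except that it is not piecewise quadratic.

To correct this we use a standard spline approximation. Let $\theta_1,\dots,\theta_5$ be the vectors $e_1,e_2,e_3,(1,1,1),(1,2,3)$, any three of which are independent. The box spline $\omega$ defined by
$$\hat\omega(\xi)=\prod_{i=1}^5\frac{\sin(\langle\theta_i,\xi\rangle/2)}{\langle\theta_i,\xi\rangle/2}$$
is a compactly supported $C^1$ function, piecewise quadratic on finitely many polyhedra [BHR, Ch.~I]. At nonzero points of $2\pi\Z^3$ at least three of the factors vanish. By Poisson summation, $\sum_{k\in\Z^3}q(k)\omega(x-k)=(q*\omega)(x)$ for polynomials $q$ of degree at most 2, and $q*\omega$ has the same Hessian as $q$.

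Put $\varphi(x)=\sum_kf(hk)\,\omega(x/h-k)$. Subtracting from $f$ its tangent plane at $x$, we get $|\nabla^2\varphi(x)|\le C\|\nabla^2f\|_\infty$. Also, $\nabla^2\varphi(x)=\nabla^2f(x)$ whenever $f$ is quadratic in the $Ch$-neighborhood of $x$. It remains to take $h$ small and to shrink $\Omega_\pm$ slightly.\medskip

If a field of states equals a constant $Z$ on $\Omega$, we {\em perform} the splitting $Z\to Z_\pm$ by adding to the field the pair
\beq\label{add}\Big(s\nabla^2\varphi,\ \curl\big((\pa_n\varphi)\,\eta\times n\big)\Big).\eeq
The new field is piecewise constant, equals $Z_\pm$ on $\Omega_\pm$, and has size at most $C\max\|Z_\pm\|$ on the rest of $\Omega$, which we call the remainder. A perturbation will be called {\em admissible in} $\Omega$ if it is an $L^1$ limit of finite sums of pairs \eqref{add} with $\varphi$ supported in $\Omega$. Its first component is then the Hessian of a $W^{2,1}(\R^3)$ function vanishing outside $\Omega$. Its second component is divergence-free in $\R^3$ and has zero mean.

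\begin{lemma}\label{step}
For any state $Z$ and polyhedron $\Omega$ there is a field $Z'$ on $\Omega$, constant on the pieces of a countable partition into polyhedra, such that $Z'-Z$ is admissible in $\Omega$ and, for all $\lambda>0$,
$$\big|\{\|Z'\|>\lambda\}\big|\le\frac{C\|Z\|^2|\Omega|}{\lambda^{2}},\qquad\int_{\{Z'\notin\cK\}}(1+\|Z'\|^2)\,dx\le\frac12(1+\|Z\|^2)|\Omega|.$$
\end{lemma}

{\em Proof.} Perform successively the splittings of Lemma \ref{tree}, leaving the remainders untouched. At depth $d$ use Lemma \ref{osc} with $\ee2^{-d}$ in place of $\ee$. The vertices of depth $d$ occupy a set of measure at most $C2^{-d}|\Omega|$. Outside this set the field never changes again and has size at most $C2^{d/2}\|Z\|$. This gives convergence in $L^1$ and the first estimate.

The limit belongs to $\cK$ almost everywhere outside the remainders. Those created at depth $d$ have measure at most $C\ee4^{-d}|\Omega|$ and carry states of size at most $C2^{d/2}\|Z\|$. So the integral is at most $C\ee(1+\|Z\|^2)|\Omega|$, and we take $\ee$ small.\medskip

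{\em Proof of Theorem 1.2.} Write $u=\curl\Theta$ with $\Theta\in C_0^\infty(\B)$. Replace $\Theta$ by its piecewise affine interpolants on finer and finer standard triangulations of $\R^3$. This gives divergence-free fields $u_j$, supported in $\B$ and constant on the simplices, which converge to $u$ uniformly.

Fix $j$ and put $Z_0=(0,u_j)$. Obtain $Z_{i+1}$ from $Z_i$ by applying Lemma \ref{step} on every piece of $\Omega_i=\{Z_i\notin\cK\}$. With $J_i=\int_{\Omega_i}(1+\|Z_i\|^2)\,dx$ we have
$$J_i\le2^{-i}J_0,\qquad\big|\{x\in\Omega_i:\|Z_{i+1}\|>\lambda\}\big|\le CJ_i\lambda^{-2}.$$
Hence the $L^1$ norm of $Z_{i+1}-Z_i$ is at most $CJ_i$, and $Z_i$ converges in $L^1$ to a field $Z=(\nabla^2\phi,v_j)$. The sets $\Omega_i$ decrease to a null set, and $Z=Z_{i+1}$ on $\Omega_i\setminus\Omega_{i+1}$. Thus $Z\in\cK$ almost everywhere and
$$\big|\{|v_j|^2>\lambda\}\big|\le\big|\{\|Z\|>\lambda\}\big|\le CJ_0\lambda^{-2},$$
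where $J_0$ is bounded independently of $j$.

So $v_j$ is divergence-free, satisfies the weak $L^4$ bound, and solves \eqref{H} with $\phi$ and $\mu$ supported in $\B$. By the observation at the end of Section 2, it solves \eqref{E} and has $w=0$. Finally, the $v_j$ are bounded in $L^2$, and $v_j$ has the same mean as $u_j$ on each simplex. Therefore $v_j\to u$ weakly in $L^2$.

\section{A Stability Estimate}

For smooth fields the uniqueness theorem follows from a nonlinear inequality of Korn type, in which \eqref{E} plays no role.

\begin{proposition}\label{korn}
If $v\in C_0^\infty(\R^3)$ and $\Div v=0$, then
$$\|\nabla(v\otimes v)\|_{L^2}\le2\,\|\Psi(v)\|_{L^2}.$$
\end{proposition}

{\em Proof.} The field $V=|v|v$ is of class $C_0^1$, so $\int\sigma_2(DV)\,dx=0$. It is thus enough to prove that
$$I=4|\Psi|^2-|\nabla(v\otimes v)|^2-4\sigma_2(DV)\ge0.$$
All three terms vanish where $v=0$. At any other point choose coordinates with $v=|v|e_1$, and put $a_{ij}=\pa v^i/\pa x_j$. From \eqref{Psi} we get
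\begin{align*}
|v|^{-1}\Psi(z,z)={}&(a_{32}-a_{23})z_1^2+a_{23}z_2^2-a_{32}z_3^2+(2a_{13}-a_{31})z_1z_2\\
&+(a_{21}-2a_{12})z_1z_3+(a_{33}-a_{22})z_2z_3.
\end{align*}
Further, $DV=|v|\diag(2,1,1)\,(a_{ij})$ and $a_{22}+a_{33}=-a_{11}$, so that
$$|v|^{-2}\sigma_2(DV)=-\tfrac74a_{11}^2-\tfrac14(a_{22}-a_{33})^2-2a_{12}a_{21}-2a_{13}a_{31}-a_{23}a_{32}.$$
Finally, $|v|^{-2}|\nabla(v\otimes v)|^2=2\sum_{i,j}a_{ij}^2+2\sum_ja_{1j}^2$. Combining these formulas, we obtain
$$|v|^{-2}I=2a_{11}^2+2(a_{22}-a_{33})^2+2(a_{23}-a_{32})^2+4\big(a_{12}^2+a_{13}^2+a_{23}^2+a_{32}^2\big)\ge0.$$

{\em Proof of Theorem 1.3.} For a solution of \eqref{E}, formula \eqref{sym} shows that $\hat\Psi(\xi)$ is a traceless form on $\xi^\perp$ and that $|\hat\Psi|\le|\xi|\,|\hat T|$. The integral of $|\hat\Psi(\xi)(e,e)|^2$ over the unit circle of $\xi^\perp$ is therefore $\frac\pi2|\hat\Psi(\xi)|^2$. By \eqref{wP} and Plancherel's theorem,
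$$\|w\|^2=\frac1{(2\pi)^2}\int_{\S^2}\int_{e^\perp}|\xi|\,|\hat\Psi(\xi)(e,e)|^2d\xi\,de=\frac1{(2\pi)^2}\int_{\R^3}\frac\pi2|\hat\Psi|^2d\xi=\pi^2\|\Psi\|_{L^2}^2.$$
The theorem now follows from $\|\Psi\|_{L^2}\le\|\nabla(v\otimes v)\|_{L^2}$ and Proposition \ref{korn}.\medskip

Theorems 1.1 and 1.3 compare a flow with the trivial one. We do not know the answer to the corresponding question for two flows.\medskip

{\bf Question 7.1.} {\em Do two smooth compactly supported solutions of \eqref{E}--\eqref{div} with the same function $w$ have the same tensor $v\otimes v$?}

\bigskip\bigskip
\centerline{REFERENCES}

\bigskip\noindent [B] T.F. Banchoff, {\it The spherical two-piece property and tight surfaces in spheres}, J. Differential Geom. 4 (1970), 193--205.

\medskip\noindent [Be] A.L. Besse, {\it Einstein Manifolds}, Springer, 1987.

\medskip\noindent [BHR] C. de Boor, K. H\"ollig, S. Riemenschneider, {\it Box Splines}, Springer, 1993.

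\medskip\noindent [Bo] J.-M. Bony, {\it Principe du maximum dans les espaces de Sobolev}, C. R. Acad. Sci. Paris 265 (1967), 333--336.

\medskip\noindent [CC] L. Caffarelli, X. Cabr\'e, {\it Fully Nonlinear Elliptic Equations}, AMS, 1995.

\medskip\noindent [CLV] P. Constantin, J. La, V. Vicol, {\it Remarks on a paper by Gavrilov: Grad--Shafranov equations, steady solutions of the three dimensional incompressible Euler equations with compactly supported velocities, and applications}, Geom. Funct. Anal. 29 (2019), 1773--1793.

\medskip\noindent [CS] A. Choffrut, L. Sz\'ekelyhidi Jr., {\it Weak solutions to the stationary incompressible Euler equations}, SIAM J. Math. Anal. 46 (2014), 4060--4074.

\medskip\noindent [CZ] A.P. Calder\'on, A. Zygmund, {\it Local properties of solutions of elliptic partial differential equations}, Studia Math. 20 (1961), 171--225.

\medskip\noindent [EF] A. Enciso, A.J. Fern\'andez, {\it A new approach to compactly supported stationary Euler flows}, arXiv:2610.37251.

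\medskip\noindent [EG] L.C. Evans, R.F. Gariepy, {\it Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\medskip\noindent [F] D. Faraco, {\it Milton's conjecture on the regularity of solutions to isotropic equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 20 (2003), 889--909.

\medskip\noindent [FMO] D. Faraco, C. Mora-Corral, M. Oliva, {\it Sobolev homeomorphisms with gradients of low rank via laminates}, Adv. Calc. Var. 11 (2018), 111--138.

\medskip\noindent [G] A.V. Gavrilov, {\it A steady Euler flow with compact support}, Geom. Funct. Anal. 29 (2019), 190--197.

\medskip\noindent [KMSX] B. Kleiner, S. M\"uller, L. Sz\'ekelyhidi Jr., X. Xie, {\it Rigidity of Euclidean product structure: breakdown for low Sobolev exponents}, arXiv:2403.20265.

\medskip\noindent [L] P.-L. Lions, {\it A remark on Bony maximum principle}, Proc. Amer. Math. Soc. 88 (1983), 503--508.

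\medskip\noindent [LM] Z. Liu, J. Mal\'y, {\it A strictly convex Sobolev function with null Hessian minors}, Calc. Var. Partial Differential Equations 55 (2016), Art. 58.

\medskip\noindent [NV] N. Nadirashvili, S. Vl\u adu\c t, {\it Integral geometry of Euler equations}, Arnold Math. J. 3 (2017), 397--421; the numbering used here is that of arXiv:1608.08850.

\medskip\noindent [P] M.R. Pakzad, {\it On the Sobolev space of isometric immersions}, J. Differential Geom. 66 (2004), 47--69.

\medskip\noindent [S] V.A. Sharafutdinov, {\it A Radon type transform related to the Euler equations for ideal fluid}, Sib. \`Elektron. Mat. Izv. 20 (2023), no. 2, 880--912.

\end{document}
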